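# Resonant tunneling of massive particles from a GUP-deformed black hole in quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine whether a massive or a massless scalar particle escapes more easily from a Schwarzschild black hole surrounded by quintessence. We cover the whole range $-1\le w<-1/3$ and keep, at the same time, the mass deformation due to a generalized uncertainty principle (GUP). The horizon factor does not depend on the rest mass, so the comparison rests on the transmission through the exterior. We prove that, for sufficiently weak quintessence, each hydrogen-like level yields a particle mass and an energy at which this transmission is exactly one. We find the asymptotic position and profile of these lines, and the peak height for other masses. On a line, the spectral emission rate exceeds the massless rate by a factor that grows without bound as the quintessence is weakened. A sum rule shows that the massless particle is nevertheless favored on logarithmic average. The lines are absent for $w=-1/3$ and for the GUP alone.

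**Keywords:** Quantum tunneling, black hole thermodynamics, quintessence, GUP, greybody factor

## 1 Introduction

Classically nothing leaves a black hole, but Hawking [1] showed that quantum effects make it radiate. Building on the shell model of Kraus and Wilczek [2], Parikh and Wilczek [3] described the emission as tunneling across the horizon. Fiamberti and Menotti [4] showed, for the Schwarzschild case, that the tunneling exponent of a self-gravitating shell is independent of its rest mass. After crossing the horizon the particle must still pass the potential outside it. The probability of this second step, the greybody factor, is known at low energy for the Schwarzschild black hole from the works of Page [5] and Unruh [6].

We consider the metric

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\tag{1.1}$$

$$f(r)=1-\frac{2\mathcal M}{r}-\alpha r^{p},\qquad p=-(3w+1),\qquad \mathcal M=M\Big(1-\frac{2\beta}{M}+\frac{4\beta}{M^2}\Big)>0 .\tag{1.2}$$

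The term in $\alpha$ is Kiselev's [7]. Its source is an anisotropic fluid [8], for which we keep the customary name of quintessence. The GUP enters through the deformed mass $\mathcal M$ of [9], and we set $c=G=\hbar=k_B=1$. For $-1\le w<-1/3$, that is $0<p\le2$, there are a black hole horizon $r_h$ and an outer horizon $r_c$ whenever

$$0<\varepsilon\equiv\alpha(2\mathcal M)^p<\frac{p^p}{(p+1)^{p+1}} .\tag{1.3}$$

Tunneling of massless and massive particles in a quantum-deformed quintessence background was examined in [10]. Sen [11] treated $w=-1/3$, $w=-2/3$ and the GUP separately, and concluded that the massive particle always has the higher tunneling probability. For the same two values of $w$, de Oliveira and Schmidt [12] solved the wave equation in terms of Heun-type functions and extracted the horizon factor. For the exterior step there are low-energy approximations [13] and lower bounds [14] for massless fields. Work on massive fields points the opposite way from [11]. Boonserm et al. [15] found from WKB estimates and lower bounds that mass reduces the greybody factor, apart from a maximum of the $s$-wave bound at a critical mass.

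The mechanism we use has several antecedents. Two barriers of equal opacity become transparent at a level of the well between them [16]. A massive field has hydrogen-like levels around a black hole [17], and Pachon [18] has given error estimates for them in the Schwarzschild case. Corrêa, Macedo and Rosa [19] studied their counterparts in Schwarzschild–de Sitter space, where they leak to the outer horizon. Narrow greybody peaks were found numerically for a hairy black hole with a double barrier by Konoplya, Stashko and Stuchlík [20].

Our aim is to settle the comparison raised in [11] using the complete escape probability. For every $-1\le w<-1/3$ we establish the following.

(i) For each level $(n,\ell)$ and all sufficiently small $\varepsilon$, the exterior is exactly transparent at a certain particle mass and energy. Their asymptotic values and the line profile are explicit.

(ii) On such a line the massive emission rate exceeds the massless one, summed over all partial waves, by at least a constant times $[\varepsilon\ln^p(1/\varepsilon)]^{-1/(p+1)}$. An unbounded gain persists over a whole range of masses.

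(iii) For all $\varepsilon$ in (1.3), the logarithm of the ratio of the massless to the massive probability has a positive energy integral, given in closed form.

To our knowledge (i) and (ii) are new. Statement (iii) is an application of a known trace identity.

Section 2 sets up the escape probability. Sections 3 and 4 treat massless and massive particles. Section 5 gives the temperatures, the emission rates and the sum rule, and Section 6 concludes. The estimates on the radial equation are proved in Appendices A–D.

## 2 Approach of horizon tunneling and exterior transmission

In Painlevé–Gullstrand coordinates the radial part of (1.1) is $-f\,dT^2+2\sqrt{1-f}\,dT\,dr+dr^2$. An outgoing particle of energy $\Omega$, mass $m$ and squared angular momentum $L$ has radial momentum

$$p_r=\frac{\Omega\sqrt{1-f}+\sqrt{\Omega^2-f\,(m^2+L/r^2)}}{f}.\tag{2.1}$$

The residue at $r_h$ is $2\Omega/f'(r_h)$ for every $m$ and $L$. Passing the pole on a semicircle in the action $\zeta=\int p_r\,dr$ gives the standard factor

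$$e^{-2\,\mathrm{Im}\,\zeta}=e^{-\Omega/T_H},\qquad T_H=\frac{f'(r_h)}{4\pi}=\frac{1-(p+1)\alpha r_h^p}{4\pi r_h}.\tag{2.2}$$

The mass dependence found in [11] arises chiefly from starting the energy integration at $\Omega=m$. This drops $p_r|_{\Omega=m}$, whose residue is not zero. Any difference between massless and massive particles must therefore come from the exterior.

Let $p>0$. From here on, except in Section 5, lengths are measured in units of $2\mathcal M$, so that

$$f=1-\frac1r-\varepsilon r^p,\qquad \omega=2\mathcal M\Omega,\qquad \mu=2\mathcal Mm .\tag{2.3}$$

For a minimally coupled test field $e^{-i\omega t}Y_{\ell}(\theta,\phi)\,\psi/r$, with $dx=dr/f$ and $L=\ell(\ell+1)$, the Klein–Gordon equation reads

$$\psi_{xx}+(\omega^2-V)\psi=0,\qquad V=f\Big(\mu^2+\frac{L}{r^2}+\frac{f'}{r}\Big).\tag{2.4}$$

The potential decays exponentially as $x\to\pm\infty$. Let $\psi_\pm$ be the solutions proportional to $e^{\pm i\omega x}$ as $x\to\pm\infty$. They carry nonzero flux and hence never vanish. At any point, and with respect to any rescaled coordinate $\xi=kx$, $k>0$, write

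$$h_\pm=\partial_\xi\psi_\pm/\psi_\pm=a_\pm\pm ib_\pm,\qquad b_\pm>0 .$$

The fluxes have magnitudes $b_\pm|\psi_\pm|^2$ and the Wronskian is $\psi_+\psi_-(h_+-h_-)$. The transmission probability is four times the product of the fluxes divided by the squared modulus of the Wronskian:

$$\mathcal T_\ell(\omega,\mu)=\frac{4b_+b_-}{(a_+-a_-)^2+(b_++b_-)^2}.\tag{2.5}$$

The escape probability is the product of the two factors,

$$\Gamma_\ell(\Omega,m)=\mathcal T_\ell\;e^{-\Omega/T_H}.\tag{2.6}$$

One property of $\psi_-$ serves for both kinds of particle. Put $x=0$ at $r=2$ and normalize $\psi_-\sim r_he^{-i\omega x}$. Suppose that $\varepsilon,\omega,\mu,k\to0$ in such a way that

$$\frac{\omega^2-\mu^2}{k^2}\to s,\qquad \frac{\mu^2}{2k}\to\nu,\qquad \frac{\varepsilon}{k^{p}}\Big(1+\frac{\mu^2}{k^2}\Big)\to0 .\tag{2.7}$$

Appendix A shows that, with $z=kr$,

$$k^{\ell+1}\psi_-\to K_\ell\,\varphi(z),\qquad K_\ell=\frac{(2\ell)!}{(\ell!)^2},\tag{2.8}$$

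together with the first derivative, locally uniformly in $z>0$. Here $\varphi$ is the regular solution of

$$\varphi''+\Big(s+\frac{2\nu}{z}-\frac{L}{z^2}\Big)\varphi=0,\qquad \varphi\sim z^{\ell+1}\quad(z\to0).\tag{2.9}$$

Below, $X\simeq Y$ means $X/Y\to1$. The letters $c$ and $C$ denote positive constants independent of the small parameters.

## 3 Tunneling of massless particles

Take $\mu=0$ and let $\omega\to0$ with $\varepsilon\omega^{-p}\to0$. The wavelength is then much larger than $r_h$ and much smaller than $r_c$. Conditions (2.7) hold with $k=\omega$, $s=1$, $\nu=0$, and $\varphi=(2\ell+1)!!\,z\,j_\ell(z)$.

Consider $H=|\psi_-|^2+|\partial_\xi\psi_-|^2$. By (2.4), $|\partial_\xi\ln H|\le|V|/\omega^2$. Since $|rf'|\le2$ between the horizons, $\ln H$ changes by at most $(L+2)/A$ between $z=A$ and the outer horizon. At the outer horizon $H\to r_h^2(4/\mathcal T_\ell-2)$. At $z=A$, (2.8) gives

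$$H\simeq K_\ell^2\,\omega^{-2\ell-2}\,[\varphi(A)^2+\varphi'(A)^2].$$

The bracket tends to $[(2\ell+1)!!]^2$ as $A\to\infty$, and $r_h\to1$. Hence

$$\mathcal T_\ell(\omega,0)\simeq\frac{4\,\omega^{2\ell+2}}{[K_\ell\,(2\ell+1)!!]^2}.\tag{3.1}$$

The Schwarzschild formula [5] therefore survives in this regime for every $w$.

To sum over $\ell$ we need a uniform estimate. Appendix B proves that $\mathcal T_\ell(\omega,0)\le C\omega^2/L^2$ for $\ell\ge\ell_0$, where $C$ and $\ell_0$ depend only on $p$. Dominated convergence then gives

$$\Sigma(\omega,0)\simeq4\omega^2,\qquad\text{where}\qquad \Sigma(\omega,\mu)\equiv\sum_{\ell\ge0}(2\ell+1)\,\mathcal T_\ell(\omega,\mu).\tag{3.2}$$

## 4 Tunneling of massive particles

We first dispose of $w=-1/3$ with $0\le\alpha<1$, which includes the pure GUP case $\alpha=0$. There is no outer horizon. The radial equation is that of Schwarzschild with

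$$\omega=\frac{\Omega r_h}{1-\alpha},\qquad \mu=\frac{mr_h}{\sqrt{1-\alpha}},\qquad L\to\frac{L}{1-\alpha}.$$

Nothing escapes for $\omega<\mu$. Above this threshold, Unruh's leading low-energy result [6] is

$$\mathcal T_0\approx\frac{4\omega^2\,vX}{1-e^{-X}},\qquad v=\sqrt{1-\mu^2/\omega^2},\qquad X=\frac{\pi\omega(1+v^2)}{v}.$$

The right side is at most $4\omega^2(v+2\pi\omega)$. In these backgrounds the mass brings no gain at leading order.

Now let $0<p\le2$. Energies $\omega<\mu$ can then reach the outer horizon. For them define

$$\kappa=\sqrt{\mu^2-\omega^2},\qquad \nu=\frac{\mu^2}{2\kappa},\qquad \eta=\frac{\kappa^2}{\mu^2},\qquad Z^p=\frac{\mu^{2p+2}}{(2\nu)^{p+2}\,\varepsilon}.\tag{4.1}$$

With $z=\kappa r$ and $\xi=\kappa x$, equation (2.4) becomes exactly

$$\psi_{\xi\xi}+U\psi=0,\qquad U=-1+B-\frac{fL}{z^2}+\frac{\eta fB_z}{z},\tag{4.2}$$

$$B=\frac{2\nu}{z}+\Big(\frac zZ\Big)^p,\qquad f=1-\eta B .\tag{4.3}$$

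This describes a Coulomb well at $z\sim1$, followed by a barrier that the quintessence brings to an end at $z\approx Z$.

Fix $\ell\ge0$ and an integer $n\ge\ell+1$. Let $\varphi_\nu$ be the solution (2.9) with $s=-1$. Let $W_\nu(z)$ be the decaying solution, namely the Whittaker function $W_{\nu,\ell+1/2}(2z)$. At $\nu=n$ both are multiples of the hydrogen eigenfunction. We evaluate (2.5) at a fixed $z_0>0$ with $\varphi_n(z_0)\ne0$. We keep $\nu$ in a closed interval about $n$ on which neither function vanishes at $z_0$.

Let $\mu\to0$ and $Z\to\infty$. Since $\varepsilon\kappa^{-p}=\eta Z^{-p}$, conditions (2.7) hold with $k=\kappa$. The flux of $\psi_-$ in the coordinate $\xi$ has magnitude $\omega r_h^2/\kappa$, so (2.8) gives

$$a_-\to\frac{\varphi_\nu'(z_0)}{\varphi_\nu(z_0)},\qquad b_-\simeq\frac{\omega\,\kappa^{2\ell+1}}{K_\ell^2\,\varphi_\nu(z_0)^2}=\mu^{4\ell+3+o(1)} .\tag{4.4}$$

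For the outgoing solution, Appendix C gives

$$a_+\to\frac{W_\nu'(z_0)}{W_\nu(z_0)},\qquad \ln b_+\simeq-2J_pZ,\qquad J_p=\int_0^1\sqrt{1-t^p}\,dt .\tag{4.5}$$

Both results hold along arbitrary sequences with convergent $\nu$, and hence uniformly in $\nu$. The limit $D(\nu)$ of $a_+-a_-$ vanishes at $\nu=n$. It changes sign there, because Green's identity gives

$$D'(n)=\frac{1}{\varphi_n(z_0)^2}\int_0^\infty\frac2z\,\varphi_n^2\,dz>0 .\tag{4.6}$$

Raising the mass increases the inner leakage $b_-$ and reduces the outer leakage $b_+$. To compare them, we label the mass by a number $\sigma>0$:

$$\mu(\sigma)=\Big[(2n)^{p+2}\,\varepsilon\,\Big(\frac{\sigma\lambda}{2J_p}\Big)^p\Big]^{\frac1{2p+2}},\qquad \lambda=\frac{\ln(1/\varepsilon)}{2p+2}.\tag{4.7}$$

As $\varepsilon\to0$ we have $\ln(1/\mu)\simeq\lambda$ and $2J_pZ=\sigma\lambda\,(n/\nu)^{1+2/p}$. Thus $\mu\to0$ and $Z\to\infty$, as required. With $\sigma_\ell=4\ell+3$, equations (4.4) and (4.5) yield

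$$\frac1\lambda\ln\frac{b_+}{b_-}\to\sigma_\ell-\sigma\Big(\frac n\nu\Big)^{1+2/p},\tag{4.8}$$

uniformly in $\nu$ and in $\sigma$ on compact sets.

Consider the rectangle $|\sigma-\sigma_\ell|\le\delta_1$, $|\nu-n|\le\delta_2$, where $0<\delta_1<1$. Choose $\delta_2\le\delta_1$ so small that the right side of (4.8) has strictly opposite signs on the two sides $\sigma=\sigma_\ell\pm\delta_1$. For small $\varepsilon$ the same is then true of $\ln(b_+/b_-)$. By (4.6), after reducing $\delta_2$ if necessary, $a_+-a_-$ has opposite signs on the other two sides. Both functions are continuous on the rectangle.

The Poincaré–Miranda theorem [21] states that two continuous functions with these sign properties have a common zero. There $a_+=a_-$ and $b_+=b_-$, so (2.5) equals one. Letting $\delta_1\to0$ sufficiently slowly with $\varepsilon$ proves our main result.

*For every $-1\le w<-1/3$, every $n>\ell\ge0$ and all sufficiently small $\varepsilon$, there are a mass $\mu_*$ and an energy $\omega_*<\mu_*$ such that*

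$$\boxed{\ \mathcal T_\ell(\omega_*,\mu_*)=1\ }\tag{4.9}$$

*exactly. As $\varepsilon\to0$ they satisfy*

$$\mu_*\simeq\Big[(2n)^{p+2}\,\varepsilon\,\Big(\frac{(4\ell+3)\ln(1/\varepsilon)}{4(p+1)J_p}\Big)^p\Big]^{\frac1{2p+2}},\qquad \mu_*-\omega_*\simeq\frac{\mu_*^3}{8n^2}.\tag{4.10}$$

At this point $\Gamma_\ell=e^{-\Omega/T_H}$, the largest value that (2.6) allows.

Next we find the profile of the line. Keep $\mu=\mu_*$, the scale $\kappa=\kappa_*$ and the matching radius fixed, and set $\tau=(\omega^2-\omega_*^2)/\kappa_*^2$. Appendix D shows that, as $\varepsilon,\tau\to0$, the complex numbers $h_\pm$ change by

$$\Delta h_+=\frac{\tau}{\varphi_n(z_0)^2}\Big[\int_{z_0}^\infty\varphi_n^2\,dz+o(1)\Big],\qquad \Delta h_-=-\frac{\tau}{\varphi_n(z_0)^2}\Big[\int_0^{z_0}\varphi_n^2\,dz+o(1)\Big].\tag{4.11}$$

Let $b$ be the common value of $b_\pm$ at $\omega_*$. The leading terms in (4.11) are real, so for $\tau=O(b)$ we have $b_\pm\simeq b$ and $a_+-a_-\simeq\tau\|\varphi_n\|^2/\varphi_n(z_0)^2$. The hydrogen normalization integral is

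$$\|\varphi_n\|^2=\int_0^\infty\varphi_n^2\,dz=\frac{n\,(n-\ell-1)!\,[(2\ell+1)!]^2}{2^{2\ell+2}\,(n+\ell)!}.$$

Inserting these and (4.4) into (2.5), we obtain, for $\omega-\omega_*=O(\gamma)$,

$$\mathcal T_\ell(\omega,\mu_*)\simeq\frac{\gamma^2}{(\omega-\omega_*)^2+\gamma^2},\tag{4.12}$$

$$\gamma=\frac{\kappa_*^{2\ell+3}}{K_\ell^2\|\varphi_n\|^2}\simeq\frac{(n+\ell)!\;\mu_*^{4\ell+6}}{2\,n^{2\ell+4}\,(n-\ell-1)!\,[K_\ell\,(2\ell+1)!]^2}.\tag{4.13}$$

The power of $\mu_*$ is that of the familiar decay rate into the black hole [17]. For the ground state the half-width in $\Omega$ is asymptotically $16\,m(\mathcal Mm)^5$.

Finally, a large effect does not require tuning the mass. Fix any $\sigma>0$. By (4.6) and the intermediate value theorem, there is an energy with $\nu\to n$ at which $a_+=a_-$. There (4.8) gives

$$\mathcal T_\ell=\frac{4b_+b_-}{(b_++b_-)^2}=\mu^{\,|\sigma-\sigma_\ell|+o(1)} .\tag{4.14}$$

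The middle expression always bounds (2.5) from above, so no energy with $\nu\to n$ has a smaller exponent. At these energies $\omega\simeq\mu$ and $\varepsilon\omega^{-p}\to0$, so (3.1) applies. The ratio of the massive peak to the massless probability therefore tends to infinity if $|\sigma-\sigma_\ell|<2\ell+2$, and to zero if $|\sigma-\sigma_\ell|>2\ell+2$.

## 5 Thermodynamical aspects and emission rate

By (2.2), massless and massive particles share one temperature, which is listed in Table 1. The black hole sends energy to the outer horizon at the rate [1, 5]

$$\frac{d^2E}{d\Omega\,dt}=\frac{\Omega}{2\pi}\,\frac{\Sigma(\omega,\mu)}{e^{\Omega/T_H}-1}.\tag{5.1}$$

The ratio of the massive to the massless rate at the same energy is therefore $\mathcal G=\Sigma(\omega,\mu)/\Sigma(\omega,0)$. Subtracting a thermal flux returning from the outer horizon does not change this ratio, since transmission is the same in both directions. On the line $(n,\ell)$, equations (3.2) and (4.9) give

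$$\mathcal G\ge\frac{2\ell+1}{4\mu_*^2}\,(1-o(1))\longrightarrow\infty\qquad(\varepsilon\to0).\tag{5.2}$$

For other masses, (4.14) gives $\mathcal G\ge\mu^{|\sigma-\sigma_\ell|-2+o(1)}$ at the peak, which diverges whenever $|\sigma-\sigma_\ell|<2$. For the ground state at $w=-2/3$, this range includes all masses between $0.76\,\mu_*$ and $1.13\,\mu_*$.

**Table 1.** Hawking temperature, and the leading behavior as $\varepsilon\to0$ of the transparent mass and of the lower bound (5.2) for $n=1$, $\ell=0$. We have used $J_1=2/3$ and $J_2=\pi/4$.

| Background | $T_H$ | $\mu_*=2\mathcal Mm_*$ | Lower bound on $\mathcal G$ |
|---|---|---|---|
| GUP alone | $\dfrac{1}{8\pi\mathcal M}$ | no line | – |
| $w=-1/3$ | $\dfrac{(1-\alpha)^2}{8\pi\mathcal M}$ | no line | – |
| $w=-2/3$ | $\dfrac{\sqrt{1-8\alpha\mathcal M}}{4\pi r_h}$ | $\big[\tfrac92\,\varepsilon\ln\tfrac1\varepsilon\big]^{1/4}$ | $\big[72\,\varepsilon\ln\tfrac1\varepsilon\big]^{-1/2}$ |
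| $w=-1$ | $\dfrac{1-3\alpha r_h^2}{4\pi r_h}$ | $\big[\tfrac{16}{\pi^2}\,\varepsilon\ln^2\tfrac1\varepsilon\big]^{1/6}$ | $\big[\tfrac{1024}{\pi^2}\,\varepsilon\ln^2\tfrac1\varepsilon\big]^{-1/3}$ |

The GUP parameter enters only through $\mathcal M$, and we have made no further expansion in $\beta$. It displaces the lines, since $m_*\propto\mathcal M^{-(p+2)/(2p+2)}$ up to the logarithm. It cannot produce them without quintessence.

The massive particle cannot be favored at all energies. The first trace identity of Zakharov and Faddeev [22], which Lenzi and Sopuerta [23] applied to black holes, states that

$$-\int_0^\infty\ln\mathcal T_\ell\;d\Omega=\frac\pi2\int_{-\infty}^\infty V\,dx\tag{5.3}$$

for a smooth, rapidly decreasing potential without bound states. Our potential has no bound states, because with $\psi=rR$

$$\int(|\psi_x|^2+V|\psi|^2)\,dx=\int\big[r^2f|R'|^2+(L+m^2r^2)|R|^2\big]dr\ge0 .$$

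The mass adds $m^2f$ to $V$, and $f\,dx=dr$. Subtracting the massless identity from the massive one gives

$$\int_0^\infty\ln\frac{\Gamma_\ell(\Omega,0)}{\Gamma_\ell(\Omega,m)}\,d\Omega=\frac\pi2\,m^2\,(r_c-r_h).\tag{5.4}$$

This holds for every $\ell$, every $m$ and the whole range (1.3). For $w=-2/3$ the right side is $\pi m^2\sqrt{1-8\alpha\mathcal M}/(2\alpha)$. For $m>0$, every partial wave thus has an interval of energies on which the massless particle escapes more easily.

## 6 Concluding remarks

We have compared the escape of massless and massive scalar particles for all $-1\le w<-1/3$, with the GUP deformation included. Neither particle is always favored. The sum rule (5.4) excludes the ordering proposed in [11]. The lines (4.9) exclude the opposite ordering, even though the mass raises the potential at every radius. On these lines the massive particle crosses the exterior with certainty, while a massless particle of the same energy is almost always reflected.

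The results concern a test field on a fixed background. We have proved the existence of the transparent points but not their uniqueness, and we give no explicit value for how small $\varepsilon$ must be. The lines are very narrow by (4.13), so (5.2) is a statement about the spectral rate and does not imply a larger total luminosity. Particles with spin and the effect of back-reaction on the lines remain to be studied.

## Appendix A. Solution of (2.4) on the black hole side

We prove (2.8). The matching follows the pattern of [6, 17, 18], with the quintessence term added. We allow complex $s$, which is needed in Appendix D.

Write $\psi_-=re^{-i\omega x}u$ and $\Delta=r^2f$. Then

$$(\Delta u')'-2i\omega r(ru)'-(L+\mu^2r^2)u=0,\qquad u(r_h)=1,\tag{A.1}$$

with $u$ analytic at $r_h$. The exponents at this regular singular point are $0$ and $2i\omega/f'(r_h)$. The second is small, so the Frobenius series, and hence $u$ at any fixed radius, depends analytically on $(\varepsilon,\omega,\mu)$ near the origin. At the origin $u=P_\ell(2r-1)$, a polynomial with leading term $K_\ell r^\ell$.

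For $r\ge2$ put $y=\sqrt f\,\psi_-$. It satisfies $y''+(e-L/r^2)y=0$, where

$$e=\frac{\omega^2-\mu^2f}{f^2}+\frac L{r^2}-\frac L\Delta-\frac{(\sqrt\Delta)''}{\sqrt\Delta}.$$

For bounded $z$ and $2\le r\le z/k$ we eventually have $f\ge1/3$, and

$$|e|\le C\big[k^2+(\mu^2+r^{-2})(r^{-1}+\varepsilon r^p)\big].$$

By (2.7), for every fixed $r_1\ge2$,

$$\int_{r_1}^{z/k}r|e|\,dr\le C\,(r_1^{-1}+z+z^2)+o(1).\tag{A.2}$$

The function $Y=y/r^{\ell+1}$ obeys $(r^{2\ell+2}Y')'=-e\,r^{2\ell+2}Y$. With $q=2\ell+1$, two integrations give

$$Y(r)=Y(r_1)+\frac{r_1Y'(r_1)}{q}\Big[1-\Big(\frac{r_1}r\Big)^q\Big]-\frac1q\int_{r_1}^r\Big[1-\Big(\frac tr\Big)^q\Big]t\,e(t)Y(t)\,dt .\tag{A.3}$$

From the first step, $Y(r_1)=K_\ell+O(1/r_1)+o(1)$ and $r_1Y'(r_1)=O(1/r_1)+o(1)$. Gronwall's inequality and (A.2) show that $Y$ and $rY'$ are bounded up to $r=z/k$. They also show that, for $z\le1$,

$$Y(z/k)=K_\ell+O(r_1^{-1}+z)+o(1).$$

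Thus $k^{\ell+1}y=z^{\ell+1}Y$ is locally bounded together with its $z$-derivative. Since $e/k^2\to s+2\nu/z$ locally uniformly, every subsequence has a further subsequence converging in $C^1$ to a solution of the equation in (2.9). As $r_1$ is arbitrary, that solution is $z^{\ell+1}(K_\ell+O(z))$, and so it equals $K_\ell\varphi$. Finally $f\to1$ and $f_z\to0$ at fixed $z$, which gives (2.8).

## Appendix B. Bound on the high partial waves for the massless case

Let $\mu=0$ and $\omega\le1$. We have

$$r^3\,(f/r^2)'=\frac3r-2+(2-p)\varepsilon r^p .$$

This is at least $2/5$ for $r\le5/4$. For $6/p\le r\le r_c$ it is at most $-p/2$, because $\varepsilon r^p\le1$. For $2\le r\le6/p$ it is at most $-1/4$ once $\varepsilon$ is small. Moreover $|(ff'/r)'|\le C/r^3$ between the horizons.

Consequently, for $\ell\ge\ell_0(p)$, the potential increases for $r\le5/4$, decreases for $r\ge2$, and obeys $V-\omega^2\ge cL$ in between. There are exactly two turning points $x_1<x_2$.

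Let $\psi$ be the wave incident from the left with unit amplitude, and put $F=|\psi_x|^2+(\omega^2-V)|\psi|^2$. Then $F_x=-V_x|\psi|^2$, while $F(-\infty)\le4\omega^2$ and $F(+\infty)=2\omega^2\mathcal T_\ell$. The monotonicity of $V$ outside the barrier implies

$$|\psi_x(x_1)|\le2\omega,\qquad|\psi_x(x_2)|\le\omega\sqrt{2\mathcal T_\ell}.\tag{B.1}$$

Let $\chi$ be the real solution with $\chi(x_1)=1$ and $\chi_x(x_1)=0$. Inside the barrier $\chi\ge1$, so

$$\chi_x(x_2)=\int_{x_1}^{x_2}(V-\omega^2)\chi\,dx\ge cL .$$

Constancy of the Wronskian gives $\chi_x(x_2)\psi(x_2)=\chi(x_2)\psi_x(x_2)-\psi_x(x_1)$. The flux at $x_2$ therefore satisfies

$$\omega\mathcal T_\ell=\mathrm{Im}\,(\bar\psi\psi_x)\le\frac{|\psi_x(x_1)|\,|\psi_x(x_2)|}{\chi_x(x_2)} .$$

Together with (B.1), this yields $\mathcal T_\ell\le8\omega^2/\chi_x(x_2)^2\le C\omega^2/L^2$.

## Appendix C. Solution of (4.2) on the quintessence side

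We prove (4.5) for $\eta\to0$, $Z\to\infty$ and $\nu$ convergent. Normalize $\psi_+$ to unit flux, $\mathrm{Im}(\bar\psi_+\partial_\xi\psi_+)=1$, and put $z_c=\kappa r_c\simeq Z\eta^{-1/p}$. On $z_0\le z<z_c$ we have $\eta B<1$ and $|\partial_z^jB|\le CB/z^j$. Hence, for $j=1,2$,

$$U=(z/Z)^p-1+O(1/z),\qquad|\partial_z^jU|\le\frac{C(1+|U|)}{z^j},\qquad|f_z|\le\frac Cz .\tag{C.1}$$

We use the Liouville–Green theorem [24, Ch. 6, Theorems 2.1 and 2.2]. On an interval where $U\neq0$ there are solutions

$$|U|^{-1/4}\exp\Big(\pm\int\sqrt{-U}\,d\xi\Big)(1+\rho_\pm),\qquad |\rho_\pm|,\ \frac{|\partial_\xi\rho_\pm|}{2|U|^{1/2}}\le e^{\mathcal V}-1 .$$

Here $\mathcal V$ is the integral of $\big||U|^{-1/4}\partial_\xi^2|U|^{-1/4}\big|$ from an endpoint to the current point. For $U<0$ the endpoint is the one at which the exponential is smallest. For $U>0$ either endpoint may be used.

Fix a small $\delta>0$ and put $z_\pm=(1\pm\delta)Z$. For a large constant $A$, we have $-U\ge c_\delta$ on $[A,z_-]$ and $U\ge c_\delta(z/Z)^p$ on $[z_+,z_c)$. Since $\partial_\xi=f\partial_z$, (C.1) gives $|d\mathcal V|\le C_\delta\,dz/z^2$ on both intervals.

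On the outer interval $zB_z\ge\frac p2(z/Z)^p$. It follows that $f=\eta[B(z_c)-B(z)]\ge c\,(1-z/z_c)$. Measured from $z_c$, we thus have $\mathcal V\le C_\delta f/z$, and

$$|\psi_+|\le C_\delta\,U^{-1/4},\qquad h_+=i\sqrt U\,[1+O(f/z)]\qquad(z\ge z_+).\tag{C.2}$$

Now consider the real transfer matrices $G$ of $(\psi,\partial_\xi\psi)$. They have determinant one, so $\|G^{-1}\|=\|G\|$. Note also that $f\to1$ uniformly on $[z_0,z_+]$.

- On $[z_0,A]$ the matrix is bounded.
- On $[A,z_-]$ the Liouville–Green solutions give $\ln\|G\|=Z\int_0^{1-\delta}\sqrt{1-t^p}\,dt+o(Z)$.
- On $[z_-,z_+]$ the function $U$ is bounded, so Gronwall's inequality gives $\ln\|G\|\le C\delta Z$, with $C$ independent of $\delta$.

The product of the three matrices therefore has $\ln\|G\|=J_pZ+O(\delta Z)+o(Z)$.

The real and imaginary parts of $\psi_+$ form a fundamental matrix of determinant one, and by (C.2) it is bounded at $z_+$. Hence the norm $N$ of $(\psi_+,\partial_\xi\psi_+)$ at $z_0$ is comparable to the norm of the product. Since $\delta$ is arbitrary,

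$$\ln N\simeq J_pZ .\tag{C.3}$$

It remains to find the shape of $\psi_+$. On $[z_-,z_+]$ we have $|\psi_+|\le C_\delta e^{C\delta Z}$, which is exponentially smaller than $N$ for small fixed $\delta$. On $[A,z_-]$,

$$\partial_\xi^2|\psi_+|^2=2|\partial_\xi\psi_+|^2-2U|\psi_+|^2\ge2c_\delta|\psi_+|^2 .$$

By the maximum principle, $|\psi_+(z)|^2\le|\psi_+(A)|^2e^{-\sqrt{2c_\delta}(z-A)}+|\psi_+(z_-)|^2$ there. Combining these bounds,

$$|\psi_+(z)|\le CNe^{-cz}\qquad(z_0\le z\le z_+).\tag{C.4}$$

Every subsequential limit of $\psi_+/N$ is thus a nonzero decaying solution of the Coulomb equation, that is, a multiple of $W_\nu$. This gives the limit of $a_+$. It also shows that $|\psi_+(z_0)|$ is comparable to $N$. Since $b_+=|\psi_+(z_0)|^{-2}$, equation (C.3) completes the proof of (4.5).

## Appendix D. Derivation of (4.11) for the line profile

With the scale $\kappa_*$ held fixed, the change of energy replaces $U$ by $U+\tau$.

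For $h_-$, apply Appendix A with $s=-1+\tau$, where $\tau$ lies in a small complex disc. The functions $h_-(\tau)$ are analytic and converge locally uniformly, so their derivatives converge too. By Green's identity, the derivative of the limit at $\tau=0$ is $-\int_0^{z_0}\varphi_n^2\,dz/\varphi_n(z_0)^2$. This proves the second formula in (4.11).

For $h_+$, let $\psi_1,\psi_2$ be the unit-flux outgoing solutions for $U_1=U$ and $U_2=U+\tau$, with logarithmic derivatives $h_1,h_2$. Appendix C applies to both, since their natural scales $\kappa$ differ by a factor tending to one. We have

$$\partial_\xi\big[(h_2-h_1)\psi_1\psi_2\big]=-\tau\,\psi_1\psi_2 .\tag{D.1}$$

The function $g=h_2-h_1+\tau/(h_1+h_2)$ tends to zero at the outer horizon, where $h_j\to i\sqrt{U_j}$. By (D.1),

$$\partial_\xi(g\,\psi_1\psi_2)=\tau\,\psi_1\psi_2\;\partial_\xi\frac1{h_1+h_2}.$$

For $z\ge z_+$, the Riccati equation $\partial_\xi h_j=-U_j-h_j^2$ and (C.2) bound the last factor by $Cf/z$. Also $|\psi_1\psi_2|\le C(Z/z)^{p/2}$. Integration over $d\xi=dz/f$ then shows that $g\psi_1\psi_2$, and hence $(h_2-h_1)\psi_1\psi_2$, is $O(\tau)$ at $z_+$.

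Integrating (D.1) from $z_0$ to $z_+$ now gives

$$\Delta h_+=\frac{\tau}{\psi_1(z_0)\psi_2(z_0)}\Big[\int_{z_0}^{z_+}\psi_1\psi_2\,\frac{dz}f+O(1)\Big].$$

The denominator diverges by (C.3), and $\psi_j/\psi_j(z_0)\to\varphi_n/\varphi_n(z_0)$. Dominated convergence, justified by (C.4), yields the first formula in (4.11).
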